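\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\BUC}{\mathrm{BUC}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\epi}{epi}

\begin{document}

\title[Convex monotone semigroups and their classical generators]{Convex monotone semigroups are determined by their classical generators}
\author{Claude}
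\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the classical generator of a convex monotone $C_0$-semigroup on an arbitrary Banach lattice is densely defined and determines the semigroup. Neither an extension of the generator nor continuity from above is needed. The density and uniqueness results also hold on spaces of continuous functions with the mixed topology. For globally Lipschitz $C_0$-semigroups, we obtain a Hille--Yosida theorem with the same resolvent bounds as in the linear case. Monotonicity cannot be omitted: for every $p\in[1,\infty)$, we construct a convex $C_0$-semigroup on $L^p(0,1)$ whose generator has empty domain.
\end{abstract}

\maketitle

\section{Introduction}

Value functions of stochastic control problems and transition operators of processes under model uncertainty give rise to semigroups $S=(S(t))_{t\ge0}$ of convex monotone operators, cf.\ Nisio \cite{Nisio} and Peng \cite{Peng}. Formally, $y(t)=S(t)x$ solves the Hamilton--Jacobi--Bellman equation
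\begin{equation}\label{eq:CP}
y'(t)=Ay(t),\qquad\text{where}\quad Ax:=\lim_{h\downarrow0}\frac{S(h)x-x}{h}.
\end{equation}
It is natural to ask whether the generator $A$ has a large domain, and whether it determines $S$.

For linear semigroups, both answers are positive. This remains true for nonlinear contraction semigroups on Hilbert spaces, by K\=omura \cite{Komura}, and on uniformly smooth spaces, by Baillon \cite{Baillon}. Spaces of continuous functions are out of reach of these theorems. There, m-accretive operators still produce semigroups, but the orbits need not be differentiable, cf.\ Crandall and Liggett \cite[Section 4]{CL}.

For convex semigroups on Banach lattices with order continuous norm, Denk, Kupper and Nendel \cite{DKN21} proved that the generator determines the semigroup if its domain is dense. They left the density open \cite[Remark 3.10]{DKN21}. On lattices of continuous functions, the domain is in general not invariant. For this reason, the same authors introduced in \cite{DKN23} the monotone generator $A_\delta$, an extension of $A$ with values in a larger space. For convex monotone semigroups that are continuous from above, they identify the solutions of $y'=A_\delta y$ with orbits \cite[Theorem 4.1]{DKN23}. They deduce that $A_\delta$ determines the semigroup, provided that the classical domain is dense \cite[Corollary 4.2]{DKN23}. Blessing, Denk, Kupper and Nendel \cite{BDKN} passed to the mixed topology. They proved comparison and uniqueness in terms of another extension of $A$, the upper $\Gamma$-generator on the upper Lipschitz set, see also \cite{BKN}. Nonlinear resolvents have been constructed by probabilistic methods for particular classes, such as the exponential semigroups of Markov processes, cf.\ Kraaij \cite{Kraaij}.

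In this paper, we show that the uniqueness of a convex monotone semigroup requires neither an extension of $A$ nor a density assumption. We treat $C_0$-semigroups on arbitrary Banach lattices and the semigroups of \cite{BDKN} at the same time. In Section \ref{sec:density}, we solve the equation $u-\la Au=x$ within the classical domain $D(A)$, for every $x$ and all small $\la>0$. It follows that $D(A)$ is always dense (Theorem \ref{thm:dense}). Our main result, Theorem \ref{thm:main}, characterizes the orbit of \emph{every} initial value as the least supersolution of \eqref{eq:CP}, in a sense that refers only to $A$. It also shows that two semigroups can be compared on the classical domain of one of them, and that they coincide as soon as one generator extends the other. In Section \ref{sec:generation}, we characterize the generators of globally Lipschitz convex monotone $C_0$-semigroups by their resolvents. All these results concern the full generator. Its restriction to smooth test functions need not determine the semigroup, even in the linear case, cf.\ Park, Criens and Park \cite{PCP}.

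One might hope that convexity alone is enough. In Section \ref{sec:examples}, we show that it is not: on $L^p(0,1)$, and thus even on a Hilbert space, there is a uniformly Lipschitz convex $C_0$-semigroup without any Lipschitz orbit. Hence, the question in \cite[Remark 3.10]{DKN21} has a positive answer for monotone semigroups and a negative answer in general.

Approximating the resolvent through the operators $S(h)$ goes back to the Hilbert space theory \cite{Komura}. Our proof of convergence uses order inequalities in place of the inner product. The convexity estimates for difference quotients are taken from \cite{DKN21,BDKN}, and the view of orbits as minimal supersolutions from \cite{BDKN}. The counterexample builds on a fixed point free periodic map due to Conner and Floyd \cite{CF}.

\section{Setup and notation}\label{sec:setup}

Let $X$ be a real Banach lattice with closed balls $B(x,r)$. An operator $\Phi$ is \emph{monotone} if $x\le y$ implies $\Phi x\le\Phi y$, and \emph{convex} if $\Phi(\theta x+(1-\theta)y)\le\theta\Phi x+(1-\theta)\Phi y$ for all $\theta\in[0,1]$. For convex $\Phi$, the quotient $(\Phi(u+hg)-\Phi u)/h$ increases in $h\ne0$. In particular,
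\begin{equation}\label{eq:slope}
\Phi u-\Phi(u-g)\le\frac{\Phi(u+hg)-\Phi u}{h}\le\Phi(u+g)-\Phi u\qquad\text{for }0<|h|\le1.
\end{equation}

We fix a family $\Q$ of lattice seminorms with $\|x\|=\sup_{q\in\Q}q(x)$. We write $x_n\to x$ if $(x_n)$ is norm bounded and $q(x_n-x)\to0$ for all $q\in\Q$. Limits, continuity, closedness and density refer to this convergence of sequences. A \emph{convex monotone semigroup} is a family $(S(t))_{t\ge0}$ of convex monotone operators $X\to X$ with $S(0)=I$ and $S(s+t)=S(s)S(t)$ that belongs to one of the following two settings.
\begin{itemize}
\item[(N)] $X$ is arbitrary and $\Q=\{\|\cdot\|\}$. Each $S(t)$ is bounded on bounded sets, and $S(t)x\to x$ as $t\downarrow0$. These are the convex monotone \emph{$C_0$-semigroups} of \cite{DKN21,DKN23}.
\item[(M)] $\Omega$ is a complete separable metric space and $\kappa\colon\Omega\to(0,\infty)$ is bounded and continuous. $X$ consists of all continuous $f\colon\Omega\to\R$ with $\|f\|:=\sup|f\kappa|<\infty$, and $\Q$ of the seminorms $\sup_K|f\kappa|$ with $K\subset\Omega$ compact. All orbits $t\mapsto S(t)f$ are continuous, and $f_n\downarrow0$ implies $S(t)f_n\downarrow0$. These are the strongly continuous convex monotone semigroups of \cite{BDKN}.
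\end{itemize}
In both cases, balls and the positive cone are closed, and a bounded sequence that is Cauchy for all $q\in\Q$ converges. Hence, continuous curves have Riemann integrals. We put $A_h:=(S(h)-I)/h$. The \emph{generator} is $Ax:=\lim_{h\downarrow0}A_hx$, defined on the set $D(A)$ where the limit exists.

\begin{definition}
A triple $(\tau,\delta,\rho)$ of positive numbers is \emph{admissible} at $x\in X$ if, with $U:=B(x,64\rho)$,
\begin{enumerate}
\item[(A1)] $\|S(s)x-x\|\le\delta$ and $S(s)B(x,3\delta)\subset B(x,\rho)$ for all $s\in[0,\tau]$,
\item[(A2)] $C:=\sup\{\|S(s)y-x\|\colon s\in[0,\tau],\,y\in U\}<\infty$,
\item[(A3)] $S(s_n)(y_n+z_n)-S(s_n)y_n\to0$ whenever $s_n\in[0,\tau]$, $y_n\in U$ and $z_n\to0$.
\end{enumerate}
\end{definition}

Taking $s=0$ in (A1) gives $3\delta\le\rho$. The next lemma contains all that we use about (N) and (M).

\begin{lemma}\label{lem:basic}
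If $t_n\to t$ and $x_n\to x$, then $S(t_n)x_n\to S(t)x$. At every $x\in X$, there is an admissible triple.
\end{lemma}

\begin{proof}
In setting (N), orbits are continuous, and, for all $x\in X$ and $t_0>0$, there are $L,r>0$ such that $S(s)$ is $L$-Lipschitz on $B(x,r)$ for all $s\le t_0$ \cite[Corollaries 2.4 and 2.5]{DKN21}. This gives the first claim. For the second, choose $\delta$ such that $\rho:=(3L+1)\delta\le r/65$, and then choose $\tau\le t_0$ small.

In setting (M), the following is shown in \cite[Sections 2.1 and 3.1]{BDKN}. The first claim holds, and the operators $S(s)$ with $s\le\tau$ are uniformly bounded on every ball. Moreover, for every ball, $q\in\Q$ and $\ep>0$, there are $c\ge0$ and $q'\in\Q$ with $q(S(s)f-S(s)g)\le c\,q'(f-g)+\ep$ for all $s\le\tau$ and all $f,g$ in that ball. We may thus take any $\tau$, and then $\delta$ and $\rho$ large.
\end{proof}

By passing to subsequences, we see that $x_n\to x$ implies $S(s)x_n\to S(s)x$ uniformly for $s$ in bounded intervals. We use this without further mention when taking limits of sums and integrals.

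\section{Density of the domain}\label{sec:density}

Throughout this section, $S$ is a convex monotone semigroup with generator $A$. We start with a one-sided version of the estimates that give the closedness of $A$ in \cite[Proposition 3.4]{DKN21}.

\begin{lemma}\label{lem:graph}
For $u,g\in X$, the following are equivalent:
\begin{enumerate}[(a)]
\item there exist $h_n\downarrow0$, $u_n\to u$ and $g_n\to g$ with $A_{h_n}u_n\le g_n$,
\item $S(t)u-u\le\int_0^t\big(S(s)(u+g)-S(s)u\big)\,ds$ for all $t\ge0$,
\item $(A_hu-g)^+\to0$ as $h\downarrow0$.
\end{enumerate}
Likewise, the following are equivalent:
\begin{enumerate}
\item[(a$'$)] there exist $h_n\downarrow0$, $u_n\to u$ and $g_n\to g$ with $A_{h_n}u_n\ge g_n$,
\item[(b$'$)] $S(t)u-u\ge\int_0^t\big(S(s)u-S(s)(u-g)\big)\,ds$ for all $t\ge0$,
\item[(c$'$)] $(A_hu-g)^-\to0$ as $h\downarrow0$.
\end{enumerate}
In particular, if $h_n\downarrow0$, $u_n\to u$ and $A_{h_n}u_n\to g$, then $u\in D(A)$ and $Au=g$.
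\end{lemma}

\begin{proof}
Assume (a), and write $h=h_n\le1$ and $m=\lfloor t/h\rfloor$. By monotonicity and \eqref{eq:slope},
\begin{align*}
S(mh)u_n-u_n&\le\sum_{k=0}^{m-1}\big(S(kh)(u_n+hg_n)-S(kh)u_n\big)\\
&\le h\sum_{k=0}^{m-1}\big(S(kh)(u_n+g_n)-S(kh)u_n\big).
\end{align*}
Letting $n\to\infty$ gives (b). The integrand in (b) is continuous and equals $g$ at $s=0$, so (b) implies (c). If (c) holds, take $u_n=u$ and $g_n=g+(A_{h_n}u-g)^+$ in (a). The second equivalence follows in the same way from the left inequality in \eqref{eq:slope}.
\end{proof}

We denote by $\E_S$ the set of all pairs $(u,g)$ that satisfy (a)--(c). By (b) and (b$'$), both $\E_S$ and the graph of $A$ are closed.

We now discretize the resolvent equation. Fix $\la,\tau>0$. For $n\in\N$, put $h:=\tau/n$ and $\theta:=e^{-h/\la}$. Given $v\in X$ and $f=(f_1,\dots,f_n)\in X^n$, let $W_n(v,f):=v_n$, where
\begin{equation}\label{eq:scheme}
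v_0:=v,\qquad v_k:=\theta S(h)v_{k-1}+(1-\theta)f_k.
\end{equation}
Since $S(h)$ is convex and monotone, so is $W_n\colon X^{n+1}\to X$. We compare $W_n$ with the convex combination
\[
V_n(v,f):=\theta^nS(\tau)v+(1-\theta)\sum_{k=1}^n\theta^{n-k}S\big((n-k)h\big)f_k.
\]

\begin{lemma}\label{lem:scheme}
Let $x\in X$ and $f^x:=(S(h)x,\dots,S(nh)x)$. Then, for all $v$ and $f$,
\begin{equation}\label{eq:sandwich}
2S(\tau)x-V_n(2x-v,2f^x-f)\le W_n(v,f)\le V_n(v,f).
\end{equation}
If $u\in D(A)$ and $u-\la Au=x$, then
\begin{align}
u&\le e^{-\tau/\la}S(\tau)u+\frac1\la\int_0^\tau e^{-s/\la}S(s)x\,ds,\label{eq:upper}\\
u&\ge2S(\tau)x-e^{-\tau/\la}S(\tau)(2x-u)-\frac1\la\int_0^\tau e^{-s/\la}S(s)\big(2S(\tau-s)x-x\big)\,ds.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Convexity gives $S(s)v_k\le\theta S(s+h)v_{k-1}+(1-\theta)S(s)f_k$. Using this with $s=(n-k)h$ for $k=n,\dots,1$, we obtain $W_n\le V_n$. Moreover, $W_n(x,f^x)=S(\tau)x$, so the convexity of $W_n$ yields
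\[
2S(\tau)x\le W_n(v,f)+W_n(2x-v,2f^x-f).
\]
This proves \eqref{eq:sandwich}. For the second part, let $x_n:=u-\frac{\theta h}{1-\theta}A_hu$. Then $x_n\to x$ and $u=\theta S(h)u+(1-\theta)x_n$. Apply \eqref{eq:sandwich} to $v=u$ and $f=(x_n,\dots,x_n)$, and let $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:resolvent}
Let $(\tau,\delta,\rho)$ be admissible at $x$, and let $\la>0$ satisfy $e^{-\tau/\la}C\le\rho/2$. Put $G_nv:=W_n(v,(x,\dots,x))$. Then the limit
\begin{equation}\label{eq:limit}
u:=\lim_{j\to\infty}\lim_{i\to\infty}G_{2^j}^{\,i}\,x
\end{equation}
exists, belongs to $D(A)\cap B(x,4\rho)$, and satisfies $u-\la Au=x$.
\end{proposition}

\begin{proof}
\emph{Step 1: Contraction.} Let $v\in U$ and $f\in B(x,\delta)^n$. Then $2x-v\in U$ and $2f^x-f\in B(x,3\delta)^n$. By (A1) and (A2), both values of $V_n$ in \eqref{eq:sandwich} have distance at most $\theta^nC+\rho\le\frac32\rho$ from $x$. Therefore,
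\begin{equation}\label{eq:bound}
\|V_n(v,f)-x\|\le\tfrac32\rho\quad\text{and}\quad\|W_n(v,f)-x\|\le3\rho+2\delta\le4\rho.
\end{equation}
Let $U':=B(x,32\rho)$. For distinct $v,w\in U'$, put $\ep:=\|w-v\|/(32\rho)$ and $g:=(w-v)/\ep$. Then $w+g\in U$, and convexity gives
\[
G_nw-G_nv\le\ep\big(G_n(w+g)-G_nw\big).
\]
The right-hand side has norm at most $8\rho\ep=\|w-v\|/4$. Exchanging $v$ and $w$, we find that $G_n\colon U'\to B(x,4\rho)$ is $\frac12$-Lipschitz.

\emph{Step 2: Equicontinuity.} Let $(n_j)$ be any sequence in $\N$, and let $\xi_j,\eta_j\in U'\times B(x,\delta)^{n_j}$. Assume that the components of $\eta_j-\xi_j$ tend to zero uniformly, for each $q\in\Q$. We claim that
\begin{equation}\label{eq:equi}
W_{n_j}(\eta_j)-W_{n_j}(\xi_j)\to0.
\end{equation}
For $\ep\in(0,1)$, convexity and \eqref{eq:sandwich} imply
\[
W_{n_j}(\eta_j)-W_{n_j}(\xi_j)\le\ep\Big(V_{n_j}\big(\xi_j+\tfrac{\eta_j-\xi_j}{\ep}\big)-W_{n_j}(\xi_j)\Big).
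\]
By (A3), replacing the argument of $V_{n_j}$ by $\xi_j$ causes an error that tends to zero. Hence, by \eqref{eq:bound},
\[
\limsup_{j\to\infty}q\big((W_{n_j}(\eta_j)-W_{n_j}(\xi_j))^+\big)\le6\rho\ep\quad\text{for all }q\in\Q.
\]
The claim follows by letting $\ep\downarrow0$ and by symmetry.

\emph{Step 3: Convergence of the operators.} Let $v\in U'$ and $n=mN$. We put $H:=\tau/N=mh$, $\Theta:=\theta^m=e^{-H/\la}$ and $Rw:=\Theta w+(1-\Theta)x$. Thus, $G_N=(RS(H))^N$. Consider $m$ steps of \eqref{eq:scheme}, started at some $w\in X$, with $f_k=S(kh)x$. Induction on $k$, using first monotonicity and then convexity, shows that
\[
S(kh)\big(\theta^kw+(1-\theta^k)x\big)\le v_k\le\theta^kS(kh)w+(1-\theta^k)S(kh)x.
\]
For $k=m$, neither bound depends on $m$. Let $f^{\rm per}\in X^n$ consist of $N$ copies of the block $(S(h)x,\dots,S(mh)x)$. By monotonicity,
\begin{equation}\label{eq:squeeze}
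\big(S(H)R\big)^Nv\le W_n(v,f^{\rm per})\le W_N\big(v,(S(H)x,\dots,S(H)x)\big).
\end{equation}
Now let $N\to\infty$, where $m=m_N$ is arbitrary. Since $R(S(H)R)^N=G_NR$, the left-hand side equals $x+\Theta^{-1}(G_NRv-x)$. By Step 1, its distance from $G_Nv$ is at most $4\rho(\Theta^{-1}-1)+16\rho(1-\Theta)$, which tends to zero. By \eqref{eq:equi}, the right-hand side minus $G_Nv$ tends to zero, and so does $W_n(v,f^{\rm per})-G_nv$. Therefore, $G_{m_NN}v-G_Nv\to0$. In particular, $(G_{2^j}v)_j$ is a Cauchy sequence, and it converges.

\emph{Step 4: Fixed points.} By Step 1, the iterates of $G_n$ converge on $U'$ to a fixed point $u_n\in B(x,4\rho)$, and $\|u_n-G_n^ix\|\le2^{-i}4\rho$. For fixed $i$, Steps 2 and 3 and induction on $i$ show that $G_n^ix$ converges along $n=2^j$. Hence, $(u_{2^j})_j$ is a Cauchy sequence with a limit $u\in B(x,4\rho)$.

The continuous map $Qv:=\theta S(h)v+(1-\theta)x$ commutes with $G_n=Q^n$, and $Qx\in U'$. Thus, $Qu_n=\lim_iG_n^iQx=u_n$. Along $n=2^j$, this gives
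\[
A_hu_n=\frac{e^{h/\la}-1}{h}(u_n-x)\to\frac{u-x}{\la}.
\]
By Lemma \ref{lem:graph}, $u\in D(A)$ and $\la Au=u-x$.
\end{proof}

\begin{theorem}\label{thm:dense}
For every $x\in X$ and all sufficiently small $\la>0$, there exist $u_\la\in D(A)$ with
\[
u_\la-\la Au_\la=x\qquad\text{and}\qquad u_\la\to x\quad\text{as }\la\downarrow0.
\]
In particular, $A$ is closed and densely defined.
\end{theorem}

\begin{proof}
Fix an admissible triple at $x$. For small $\la$, Proposition \ref{prop:resolvent} provides a solution $u_\la\in B(x,4\rho)$. Apply \eqref{eq:upper} and \eqref{eq:lower} with $\sqrt\la$ in place of $\tau$. By (A2), the terms with the factor $e^{-1/\sqrt\la}$ tend to zero. By Lemma \ref{lem:basic}, both bounds then converge to $x$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

A continuous function $y$ is a mild solution of a linear Cauchy problem if $A\int_s^ty(r)\,dr=y(t)-y(s)$ for all $s<t$. We use a one-sided version of this identity, which involves nothing but the operator $A$.

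\begin{definition}
The \emph{closed epigraph} $\epi A$ is the set of all $(u,g)\in X\times X$ for which there exist $u_n\in D(A)$ and $g_n\ge Au_n$ with $u_n\to u$ and $g_n\to g$. A continuous function $y\colon[0,\infty)\to X$ is a \emph{supersolution} of $y'=Ay$ if
\[
\bigg(\frac1{t-s}\int_s^ty(r)\,dr,\ \frac{y(t)-y(s)}{t-s}\bigg)\in\epi A\quad\text{for all }0\le s<t.
\]
\end{definition}

\begin{lemma}\label{lem:epi}
Let $(u,g)\in\E_S$, and let $u_\la\in D(A)$ satisfy $u_\la-\la Au_\la=u$ and $u_\la\to u$ as $\la\downarrow0$. Then $(Au_\la-g)^+\to0$. Moreover, $\epi A=\E_S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:graph}(b), we have $A_su\le g_s$ for a continuous curve $(g_s)_{s\in[0,1]}$ with $g_0=g$. Inequality \eqref{eq:upper} with $\tau=1$ yields
\[
Au_\la=\frac{u_\la-u}\la\le\frac{e^{-1/\la}}\la\big(S(1)u_\la-u\big)+\int_0^{1/\la}re^{-r}g_{\la r}\,dr,
\]
and the right-hand side converges to $g$. Together with Theorem \ref{thm:dense}, this shows that $\E_S\subset\epi A$. The converse inclusion holds because $\E_S$ is closed and contains every pair $(v,g)$ with $v\in D(A)$ and $g\ge Av$.
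\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $S$ and $T$ be convex monotone semigroups on $X$, both in setting \textup{(N)} or both in setting \textup{(M)}, with generators $A$ and $B$.
\begin{enumerate}[(i)]
\item For every $x\in X$, the orbit $t\mapsto S(t)x$ is the least supersolution of $y'=Ay$ with $y(0)=x$.
\item We have $S(t)x\le T(t)x$ for all $t\ge0$ and $x\in X$ if and only if $(A_hu-Bu)^+\to0$ as $h\downarrow0$ for all $u\in D(B)$.
\item If $B\subset A$, then $S=T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For a continuous function $y$ and $\ep>0$, put
\[
z(s):=\frac1\ep\int_s^{s+\ep}y(r)\,dr\quad\text{and}\quad w(s):=\frac{y(s+\ep)-y(s)}\ep.
\]
Then $z(s+h)-z(s)=\int_0^hw(s+r)\,dr$. If $y(t)=S(t)x$, Jensen's inequality, applied to Riemann sums, gives $S(h)z(s)\le z(s+h)$. Hence, $(z(s),w(s))\in\E_S=\epi A$, and the orbit is a supersolution.

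Now let $y$ be any supersolution. By Lemma \ref{lem:epi} and Lemma \ref{lem:graph}(b), we have $S(h)z(s)\le z(s+h)+h\,e(s,h)$, where
\[
e(s,h):=\frac1h\int_0^h\Big(S(r)\big(z(s)+w(s)\big)-S(r)z(s)-w(s+r)\Big)\,dr.
\]
By Lemma \ref{lem:basic}, $e(s,h)\to0$ as $h\downarrow0$, uniformly for $s$ in bounded intervals. Let $t>0$, $h=t/n\le1$ and $s_k=kh$. Monotonicity and \eqref{eq:slope} imply
\begin{align*}
S(t)z(0)-z(t)&=\sum_{k=1}^n\Big(S(t-s_k)S(h)z(s_{k-1})-S(t-s_k)z(s_k)\Big)\\
&\le h\sum_{k=1}^n\Big(S(t-s_k)\big(z(s_k)+e(s_{k-1},h)\big)-S(t-s_k)z(s_k)\Big).
\end{align*}
By Lemma \ref{lem:basic}, the last summands tend to zero uniformly in $k$ as $n\to\infty$. Thus, $S(t)z(0)\le z(t)$. Letting $\ep\downarrow0$, we obtain $S(t)y(0)\le y(t)$.

(ii) If $S\le T$, then $A_hu\le B_hu\to Bu$ for all $u\in D(B)$. Conversely, the stated condition means that the graph of $B$ lies in $\E_S$. Then $\epi B\subset\E_S=\epi A$. By (i), the orbits of $T$ are supersolutions of $y'=Ay$, and so they dominate the orbits of $S$.

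(iii) Clearly, $\epi B\subset\epi A$. Let $(u,g)\in\epi A$. Theorem \ref{thm:dense}, applied to $T$, provides $u_\la\in D(B)\subset D(A)$ with $u_\la-\la Au_\la=u$ and $u_\la\to u$. By Lemma \ref{lem:epi}, $(Bu_\la-g)^+=(Au_\la-g)^+\to0$, so $(u,g)\in\epi B$. Hence, both equations have the same supersolutions, and (i) gives $S=T$.
\end{proof}

\begin{remark}
In setting (M), the condition in (ii) says that every $u\in D(B)$ lies in the upper Lipschitz set of $S$ and satisfies $A_\Gamma^+u\le Bu$, cf.\ \cite[Section 2]{BDKN}. The comparison therefore has to be checked only on the classical domain, although this set is in general not invariant. By Theorem \ref{thm:dense}, the Lipschitz sets in \cite{DKN23,BDKN}, which contain $D(A)$, are always dense.
\end{remark}

We finally return to the framework of \cite{DKN23}. There, $X$ is a Riesz subspace of a Dedekind $\sigma$-complete Riesz space $\overline X$, in which all infima are taken. The set $\mathcal M$ of positive linear functionals $\mu$ on $X$ with $\mu x_n\downarrow0$ for $x_n\downarrow0$ separates points. One has $u\in D(A_\delta)$ if, for every sequence $h_n\downarrow0$, there are $y_n\in X$ with $\|A_{h_n}u-y_n\|\to0$ and $y_n\downarrow A_\delta u\in\overline X$. The semigroup is \emph{continuous from above} if $x_n\downarrow0$ implies $S(t)x_n\downarrow S(t)0$.

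\begin{corollary}\label{cor:monotone}
In this framework, let $S$ and $T$ be convex monotone $C_0$-semigroups, and let $S$ be continuous from above. Then $D(A)=\{u\in D(A_\delta)\colon A_\delta u\in X\}$. If $B_\delta\subset A_\delta$, then $S=T$.
\end{corollary}

\begin{proof}
Clearly, $A\subset A_\delta$. Let $g:=A_\delta u\in X$, and let $(y_n)$ be as above. Since $y_n\ge g$, condition (a$'$) of Lemma \ref{lem:graph} holds. Since $(y_n)$ decreases, we also have $(u,y_m)\in\E_S$ for every $m$. Put $v:=u+g$. For $\ep\in(0,1)$,
\[
S(s)v\le S(s)(u+y_m)\le(1-\ep)S(s)\tfrac{v}{1-\ep}+\ep S(s)\tfrac{y_m-g}\ep.
\]
Letting first $m\to\infty$ and then $\ep\downarrow0$ shows that $\mu S(s)(u+y_m)\downarrow\mu S(s)v$ for all $\mu\in\mathcal M$. The element
\[
w:=\Big(S(t)u-u-\int_0^t\big(S(s)v-S(s)u\big)\,ds\Big)^+
\]
satisfies $w\le\int_0^t(S(s)(u+y_m)-S(s)v)\,ds$ for all $m$. By monotone convergence, $\mu w=0$ for all $\mu\in\mathcal M$, so $w=0$. Thus, (b) holds as well, and $u\in D(A)$ with $Au=g$. Consequently, $B_\delta\subset A_\delta$ implies $B\subset A$, and Theorem \ref{thm:main}(iii) applies.
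\end{proof}

In \cite[Corollary 4.2]{DKN23}, the semigroup $T$ need not be monotone, but $D(B)$ is assumed to be dense. Theorem \ref{thm:counter} below shows that one cannot do without both assumptions.

\section{A generation theorem}\label{sec:generation}

In this section, we work in setting (N) and assume that $\Lip S(t)\le Le^{\omega t}$. This holds for all sublinear monotone $C_0$-semigroups, since $|S(t)x-S(t)y|\le S(t)|x-y|$ and $\|S(t)x\|\le Le^{\omega t}\|x\|$ by \cite[Section 2]{DKN21}. It also holds for monotone semigroups on $\BUC$ that commute with the addition of constants. We first adapt Feller's renorming argument, cf.\ \cite[Section 1.5]{Pazy}.

\begin{lemma}\label{lem:renorm}
Let $(G(t))$ be a family of convex monotone operators, indexed by $[0,\infty)$ or by $\N_0$, with $G(0)=I$, $G(s+t)=G(s)G(t)$ and $\Lip G(t)\le Le^{\omega t}$. Then there is a lattice norm $N$ with $\|\cdot\|\le N\le L\|\cdot\|$ and
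\[
N\big(G(t)x-G(t)y\big)\le e^{\omega t}N(x-y)\quad\text{for all }t,x,y.
\]
\end{lemma}

\begin{proof}
Put $\nu_t(z):=\limsup_{r\to\infty}\|G(t)(r|z|)-G(t)0\|/r$. The map $z\mapsto G(t)(r|z|)-G(t)0$ is positive, convex and increasing in $|z|$. Hence, $\nu_t$ is a lattice seminorm, and $N:=\sup_te^{-\omega t}\nu_t$ is a lattice norm with the stated bounds. Let $b:=x\wedge y$, $z:=|x-y|$ and $w:=|G(t)x-G(t)y|$. For $r\ge1$,
\[
rw\le r\big(G(t)(b+z)-G(t)b\big)\le G(t)(b+rz)-G(t)b.
\]
The right-hand side differs from $G(t)(rz)$ by a term that is bounded in $r$. Applying $G(s)$, we obtain $\nu_s(w)\le\nu_{s+t}(z)$, and thus $N(w)\le e^{\omega t}N(z)$.
\end{proof}

\begin{theorem}\label{thm:HY}
Let $X$ be a Banach lattice, $L\ge1$ and $\omega\ge0$. For a possibly multivalued operator $A\subset X\times X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is the generator of a convex monotone $C_0$-semigroup $S$ with $\Lip S(t)\le Le^{\omega t}$ for all $t\ge0$.
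\item $D(A)$ is dense and, for all $\la>0$ with $\la\omega<1$, the resolvent $J_\la:=(I-\la A)^{-1}$ is a convex monotone map $X\to X$ with
\[
\Lip J_\la^n\le L(1-\la\omega)^{-n}\quad\text{for all }n\in\N.
\]
\end{enumerate}
In this case, $A$ is single-valued, and $S(t)x=\lim_{n\to\infty}J_{t/n}^nx$ for all $t>0$ and $x\in X$.
\end{theorem}

\begin{proof}
Assume (i). The domain is dense by Theorem \ref{thm:dense}. We equip $X$ with the norm $N$ from Lemma \ref{lem:renorm}. For $u,v\in D(A)$,
\[
N\big(u-v-\la(A_hu-A_hv)\big)\ge\Big(1-\la\frac{e^{\omega h}-1}{h}\Big)N(u-v).
\]
Letting $h\downarrow0$, we see that $J_\la$ is single-valued and $(1-\la\omega)^{-1}$-Lipschitz for $N$. Choose $\tau$ with $65e^{\omega\tau-\tau/\la}\le\frac12$. Given $x\in X$, take $\delta>\sup_{s\le\tau}N(S(s)x-x)$ and $\rho:=(3e^{\omega\tau}+1)\delta$. This triple is admissible, and $C\le65\rho e^{\omega\tau}$. By Proposition \ref{prop:resolvent}, $J_\la x$ exists and is given by \eqref{eq:limit}. Since $\tau$ does not depend on $x$, the maps $x\mapsto G_n^ix$ are convex and monotone, and hence so is $J_\la$. Returning to the original norm gives (ii).

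Assume (ii). Lemma \ref{lem:renorm}, applied to the powers of $J_\mu$, gives a norm $N_\mu$ for which $J_\mu$ is $(1-\mu\omega)^{-1}$-Lipschitz. For $\mu\le\la$, the resolvent identity
\[
J_\la x=J_\mu\big(\tfrac\mu\la x+(1-\tfrac\mu\la)J_\la x\big)
\]
shows that $J_\la$ is $(1-\la\omega)^{-1}$-Lipschitz for $N_\mu$. It follows that this holds for all $\la$ and the lattice norm $N:=\limsup_{\mu\downarrow0}N_\mu$, which satisfies $\|\cdot\|\le N\le L\|\cdot\|$. By the Crandall--Liggett theorem \cite[Theorem I]{CL}, $J_\la^{\lfloor t/\la\rfloor}x$ converges as $\la\downarrow0$, locally uniformly in $t$, to the orbit of a $C_0$-semigroup $S$ whose operators are $e^{\omega t}$-Lipschitz for $N$. This semigroup is convex and monotone. Let $\tilde A$ be its generator.

For $(u,g)\in A$, we have $J_\la^{k-1}u=J_\la^k(u-\la g)$. Hence, for $\la\le1$, inequality \eqref{eq:slope} gives
\[
\la\big(J_\la^ku-J_\la^k(u-g)\big)\le J_\la^ku-J_\la^{k-1}u\le\la\big(J_\la^k(u+g)-J_\la^ku\big).
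\]
Summing over $1\le k\le t/\la$ and letting $\la\downarrow0$ yields (b) and (b$'$) in Lemma \ref{lem:graph}. Thus, $A\subset\tilde A$. Since $I-\la A$ is surjective and $I-\la\tilde A$ is injective by the first part, $A=\tilde A$. The exponential formula holds for this semigroup, which is the only one with generator $A$ by Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The uncertain shift and the $G$-expectation}

On $\BUC(\R)$, consider the semigroup $(S(t)f)(\xi)=\sup_{|\eta|\le t}f(\xi+\eta)$. Its generator extends the operator $f\mapsto|f'|$ on $\BUC^1$, for which the resolvent equation is not always solvable \cite[Section 5.1]{DKN23}. By Theorem \ref{thm:HY}, this defect disappears on the full domain $D(A)$. The reason is that $D(A)$ contains functions with kinks. For instance, $u(\xi)=1-e^{-|\xi|}$ satisfies $(S(h)u)(\xi)=1-e^{-|\xi|-h}$, so $u\in D(A)$ with $Au=1-u$. Theorem \ref{thm:HY} applies equally to the $G$-heat semigroup of \cite[Section 5.2]{DKN23}, including the degenerate case. Its classical generator is m-dissipative, and the semigroup is given by the exponential formula.

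\subsection{A convex semigroup with empty domain}

We now keep all requirements of setting (N) except for monotonicity.

\begin{theorem}\label{thm:counter}
For every $p\in[1,\infty)$, there is a convex $C_0$-semigroup $S$ on $L^p(0,1)$ with $\sup_{t\ge0}\Lip S(t)<\infty$ and
\[
\limsup_{h\downarrow0}\bigg\|\frac{S(h)u-u}h\bigg\|=\infty\quad\text{for all }u\in L^p(0,1).
\]
In particular, $(S(t))_{t\ge0}$ and $(S(2t))_{t\ge0}$ are different convex $C_0$-semigroups whose generators and monotone generators coincide, because their domains are empty.
\end{theorem}

The proof rests on a counterexample in discrete time.

\begin{lemma}\label{lem:discrete}
There is a Lipschitz map $\Phi\colon\ell^p\to\ell^p$ such that all powers of $\Phi$ are convex, $\Phi^7=\Phi$, and $\inf_{y\in\ell^p}\|\Phi y-y\|>0$.
\end{lemma}

\begin{proof}
For $m\in\N$, let $Y_m$ be the Banach lattice of all sequences $y=(y_k)_{k\ge0}$ in $\R^m$ with $\|y\|^p:=\sum_k4^{kp}|y_k|_p^p<\infty$. It is lattice isometric to $\ell^p$. We call $k$ the \emph{level} of $y_k$. The right shift $\sigma$ has norm $4$, and the left shift has norm $\frac14$. We use the class $\D$ from Appendix \ref{app:dc}.

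\emph{Step 1: The telescope.} The map $(z,w)\mapsto(-z,e^{2\pi i/3}w)$ generates an action of $\mathbb Z_6$ on $S^3\subset\mathbb C^2$ without fixed points. By Conner and Floyd \cite{CF}, there is an equivariant map $S^3\to S^3$ of degree zero. (The join of the circle maps $z^3$ and $\bar w^2$ is equivariant of degree $-6$, and a modification on a free orbit of small balls adds $6$ to the degree.) We take an equivariant simplicial approximation and triangulate its mapping cylinder, cf.\ \cite[Section I.8]{Bredon}. This yields a finite simplicial $\mathbb Z_6$-complex $Z_0$ without fixed points with the following properties. It contains two disjoint, invariant, full subcomplexes $K^0$ and $K^1$ that are equivariantly isomorphic, it deformation retracts onto $K^1$, and $K^0$ is null-homotopic in $Z_0$.

Let $Z:=Z_0\cup Z_1\cup\cdots$, where the $Z_k$ are copies of $Z_0$, and $K^1\subset Z_k$ is identified with $K^0\subset Z_{k+1}$. Then $Z_0\cup\dots\cup Z_l$ is null-homotopic in $Z_0\cup\dots\cup Z_{l+1}$.

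Let $d$ be the number of vertices of $Z_0$ outside $K^1$. We identify the corresponding vertices of $Z_k$ with the $d$ coordinate vectors of level $k$ in $Y:=Y_d$. In this way, $Z\subset Y$ and $Z_k=\sigma^kZ_0$. The generator of $\mathbb Z_6$ acts as a permutation $P$ of the coordinates that preserves levels and commutes with $\sigma$. Since $Z_0$ is compact,
\begin{equation}\label{eq:displace}
\inf_{y\in Z}\|Py-y\|>0.
\end{equation}

\emph{Step 2: A local retraction.} Let $\Delta_k$ be the simplex spanned by all vertices of levels $k$ and $k+1$, and let $\Delta:=\bigcup_k\Delta_k\supset Z$. We construct a piecewise linear retraction $r\colon\Delta\to Z$ with $r\sigma=\sigma r$ by induction over the skeleta. In each dimension, only finitely many simplices outside $Z$ have a vertex of level $0$. The boundary of such a simplex is mapped into some $Z_0\cup\dots\cup Z_l$, so $r$ extends piecewise linearly to the simplex. All other simplices outside $Z$ are shifts of these, and there $r$ is determined by $r\sigma=\sigma r$. As $r(\Delta_0)$ is compact, there is an $l$ such that $r(\Delta_k)$ is supported in the levels $k,\dots,k+l$ for all $k$.

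It follows that
\begin{equation}\label{eq:window}
r(y)_j=\phi(y_{j-l-1},\dots,y_{j+2})\quad\text{for all }y\in\Delta\text{ and }j\ge0,
\end{equation}
where $y_i:=0$ for $i<0$, and $\phi$ is piecewise linear with $\phi(0)=0$ and does not depend on $j$. Indeed, a window $(y_{j-l-1},\dots,y_{j+2})$ of total mass one determines $y$ up to a shift, and then \eqref{eq:window} defines $\phi$. Every other window is supported in its first or in its last level. On all windows with such a support, including those of mass one, $r(y)_j=0$, and we put $\phi:=0$. The set of all windows is a compact polyhedron, so $\phi$ has a continuous piecewise affine extension to the whole space with finitely many pieces. By Lemma \ref{lem:dc}, formula \eqref{eq:window} defines an extension $r\colon Y\to Y$ in $\D$.

\emph{Step 3: A retraction onto $\Delta$.} For $y\in Y$ and $k\ge0$, put $t_{-1}:=1$ and
\[
b_k:=\sum_{j\ge k}2^{j-k}|y_j|_1,\qquad t_k:=\min\{1,(b_k-1)^+\},\qquad m_k:=t_{k-1}-t_k.
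\]
The map $|y|\mapsto b$ is a positive bounded operator $Y\to Y_1$, so $t_k=0$ for large $k$. Since $b_k\ge2b_{k+1}$, the inequality $t_{k+1}>0$ implies $t_k=1$. Thus, $(m_k)$ is a probability vector supported in two consecutive levels. If $y\in\Delta_k$ and $|y_{k+1}|_1=s$, then $b_{k+1}=s$ and $b_k=1+s$. In this case, $m_j=|y_j|_1$ for all $j$.

For $a\in\R^d$ and $m\in\R$, let $\pi(a,m):=(s_i-s_{i-1})_{i=1}^d$, where $s_0:=0$, $s_d:=m$, and $s_i:=\min\{m,|a_1|+\dots+|a_i|\}$ for $0<i<d$. For $m\ge0$, this is a nonnegative vector of mass $m$. It equals $a$ if $a$ is itself nonnegative of mass $m$. Therefore, $\Pi(y)_k:=\pi(y_k,m_k)$ defines a retraction of $Y$ onto $\Delta$, and $\Pi\in\D$ by Lemma \ref{lem:dc}.

The map $F:=P\circ r\circ\Pi\in\D$ takes values in $Z$ and agrees with $P$ on $Z$. Hence, $F^n=P^n\circ r\circ\Pi$ for $n\ge1$, and $F^7=F$. Since $\|PFy-Fy\|=\|F^2y-Fy\|\le\Lip(F)\|Fy-y\|$, it follows from \eqref{eq:displace} that $\inf_{y\in Y}\|Fy-y\|>0$.

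\emph{Step 4: Convexification.} Write each of $F,\dots,F^6$ as a difference of two convex dominated operators, and let $\gamma$ be the sum of these twelve operators. Then $\gamma$ is convex and dominated by some $\Lambda$, and $\gamma\pm F^n$ is convex for all $n\ge1$. On $Y^3$, define
\[
\Psi(x,z,y):=\big(Fx,\ \gamma(Fx),\ y+(I+\Lambda)(\gamma(x)-z)\big).
\]
On the range of $\Psi$, the second component is $\gamma$ of the first. Therefore,
\[
\Psi^n(x,z,y)=\big(F^nx,\ \gamma(F^nx),\ y+(I+\Lambda)(\gamma(x)-z)\big)\quad\text{for all }n\ge1.
\]
Let $E(x,z,y):=(x+y,z+y,y)$. Up to linear terms, the components of $E\Psi^n$ are
\[
F^n+(I+\Lambda)\gamma,\qquad\gamma\circ F^n+(I+\Lambda)\gamma,\qquad(I+\Lambda)\gamma,
\]
evaluated at $x$. All three are convex, the second one by Lemma \ref{lem:dc}(i). Since $E$ is a linear isomorphism, $\Phi:=E\Psi E^{-1}$ has the required properties on $Y^3\cong\ell^p$.
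\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $X_0:=L^p([0,1);\ell^p)$. Extend each $v\in X_0$ to $[0,\infty)$ by the rule $\tilde v(s+1)=\Phi\tilde v(s)$, and put $T(t)v:=\tilde v(\,\cdot+t)|_{[0,1)}$. This is a semigroup, and it is strongly continuous because translation is continuous in $L^p_{\rm loc}$. The value of $T(t)v$ at a point is a power of $\Phi$ applied to a value of $v$, so $T(t)$ is convex. As $\Phi$ has only finitely many powers, there are $L,c>0$ with
\[
\Lip T(t)\le L,\qquad\|T(t)0\|\le L,\qquad\|T(1)v-v\|\ge c
\]
for all $t\ge0$ and $v\in X_0$. On $X:=\ell^p(\N;X_0)$, which is lattice isometric to $L^p(0,1)$, define
\[
S(t)u:=\big(2^{-n}T(4^nt)(2^nu_n)\big)_{n\in\N}.
\]
The $n$-th component has norm at most $L(2^{-n}+\|u_n\|)$. Hence, $S$ is a convex semigroup of $L$-Lipschitz operators on $X$, and it is strongly continuous by dominated convergence. For $h=4^{-n}$, the $n$-th component gives
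\[
\|S(h)u-u\|/h\ge2^nc\quad\text{for all }u\in X.
\]
This proves the first assertion, and $D(A_\delta)=\emptyset$ follows from \cite[Lemma 3.4]{DKN23}. Finally, $S(2t)=S(t)$ for all $t$ would imply $S(t)u=\lim_kS(2^{-k}t)u=u$, which is impossible.
\end{proof}

\appendix

\section{Differences of convex operators}\label{app:dc}

We say that an operator $F$ between Banach lattices is \emph{dominated} by a positive linear operator $\Lambda$ if $|Fa-Fb|\le\Lambda|a-b|$ for all $a,b$. Such an operator is Lipschitz. Let $\D$ be the class of all differences of two convex dominated operators. It contains all constant maps and all differences of positive linear operators, and it is closed under sums and under the formation of tuples. The following is a lattice version of Hartman's composition theorem \cite{Hartman}.

\begin{lemma}\label{lem:dc}\leavevmode
\begin{enumerate}[(i)]
\item If $G$ is convex and dominated by $\Lambda$, and $\gamma\pm F$ are convex, then $G\circ F+\Lambda\gamma$ is convex.
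\item The class $\D$ is closed under composition.
\item Let $\phi\colon\R^m\to\R^{m'}$ be continuous and piecewise affine with finitely many pieces, and let $\phi(0)=0$. Then the map $Y_m\to Y_{m'}$, $(y_k)_k\mapsto(\phi(y_k))_k$, belongs to $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $c=\theta a+(1-\theta)b$ with $\theta\in[0,1]$. For a map $H$, write $[H]:=\theta H(a)+(1-\theta)H(b)-H(c)$. By assumption, $|[F]|\le[\gamma]$. Hence,
\[
[G\circ F]\ge G\big(Fc+[F]\big)-G(Fc)\ge-\Lambda|[F]|\ge-[\Lambda\gamma].
\]

(ii) Let $F=F_1-F_2$ with $F_1,F_2$ convex and dominated, and put $\gamma:=F_1+F_2$. If $G$ is convex and dominated by $\Lambda$, then $G\circ F=(G\circ F+\Lambda\gamma)-\Lambda\gamma$ belongs to $\D$ by (i). The general case follows by taking differences.

(iii) Each component of $\phi$ is a difference of two maxima of finitely many affine functions. These maxima are convex and Lipschitz, and we may assume that they vanish at $0$. Applied level by level, they define convex dominated operators.
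\end{proof}

\end{document}
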